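# On the separability of delocalized states with absolutely positive partial transposition

Claude

*Autonomous unpublished manuscript*

**Abstract.** A state is absolutely PPT (APPT), or absolutely separable (AS), if no global unitary can make it violate the partial-transpose test, or become entangled, respectively. Whether the two notions agree is open once both local dimensions exceed two. Patra and Hiesmayr recently excluded entangled APPT states from two Bell-diagonal families, in $3\otimes3$ and $4\otimes4$. We prove a dimension-independent criterion under which PPT is equivalent to separability: the deviation from the identity must be bounded, and its square must have small partial traces. It follows that, above a universal dimension $d_0$, every $d\otimes d$ APPT state diagonal in *any* maximally entangled basis is separable. The criterion also has consequences that involve no basis. The APPT and AS properties coincide on a spectral region containing all but a fraction $d^2e^{-c\sqrt d}$ of the APPT spectra, so the ratio of the two spectral volumes tends to one. A separate argument covers every maximally entangled basis of two qutrits. The constants are not optimized, and the full equivalence remains open.

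## I. Introduction

Every separable state has a positive partial transpose (PPT) [1]. The converse holds in $2\otimes2$ and $2\otimes3$ [2] but fails in larger systems [3]. It is therefore useful to know which additional hypotheses make the PPT test conclusive.

One candidate hypothesis is spectral. A state is *absolutely separable* (AS) if its entire unitary orbit is separable [4], and *absolutely PPT* (APPT) if the orbit is PPT. Hildebrand described the APPT spectra by linear matrix inequalities [5], and Johnston proved that APPT and AS agree in $2\otimes n$ [6]. In all other dimensions their equality is an open problem [7].

In $d\otimes d$, absolute separability is known when $\operatorname{Tr}\rho^2\le1/(d^2-1)$ [8] and when $\lambda_{\max}/\lambda_{\min}\le(d+1)/(d-1)$ [9]. Tran [10] extended the second condition to the inner polytope studied in Ref. [11]. He also showed that the AS and APPT spectral volumes have the same order when one local dimension is fixed and the other grows. Regular, Dutka, and Johnston proved that APPT states have Schmidt number at most two [12].

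Patra and Hiesmayr [13] approached the problem by fixing the eigenbasis. Using orbit enumeration and rational certificates, they showed that APPT implies separability in the two-qutrit Weyl–Heisenberg basis and in the two-ququart lattice basis. They asked about higher dimensions and about other Bell bases, such as those of Ref. [14].

In this work, a *Bell basis* is any orthonormal basis of maximally entangled vectors, with no group structure assumed. Our main tool, Theorem 2, states that PPT implies separability whenever the deviation from the identity is bounded and spread over many local directions. From it we obtain universal constants $d_0$ and $\varepsilon_0>0$ with the following properties.

1. For $d\ge d_0$, every APPT state diagonal in any Bell basis of $d\otimes d$ is separable (Theorem 3).
2. APPT and AS are equivalent whenever the $d$ largest numbers $(d^2\lambda_i-1)^2$ sum to at most $\varepsilon_0$. This includes all eigenvalue ratios up to $1+\sqrt{\varepsilon_0/d}$ (Theorem 4).
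3. The fraction of APPT spectra that are not AS is at most $d^2\,3^{-\sqrt{\varepsilon_0d}/68}$ (Theorem 4).

We also extend the two-qutrit theorem of Ref. [13] to every Bell basis (Theorem 1). The constant $d_0$ is effective but very large, and we do not settle the Bell-diagonal question for $4\le d<d_0$. In particular, we do not reprove the lattice result of Ref. [13].

Section II introduces notation and basic estimates, and Section III treats two qutrits. Section IV proves the PPT criterion, Section V applies it to APPT states, and Section VI concludes. The lemmas are proved in the appendices.

## II. Preliminary

### A. Notation and two inequalities

Let $A=\mathbb C^m$ and $B=\mathbb C^n$. We write vectors and operators on $A\otimes B$ as $\xi=\sum_i|i\rangle\otimes\xi_i$ and $Y=\sum_{ij}|i\rangle\langle j|\otimes Y_{ij}$, and set $(Y^\Gamma)_{ij}=Y_{ji}$. The operator norm is $\|\cdot\|$ and the vector norm is $|\cdot|$. The terms "separable" and "PPT" also apply to unnormalized positive operators. The letter $C$ denotes universal constants that may change between lines. Constants in $O_M(\cdot)$ depend only on $M$.

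Define
$$r(Y)=\sup_{|f|=1}\Big(\sum_{ij}|Y_{ij}f|^2\Big)^{1/2}=\|\operatorname{Tr}_AY^\dagger Y\|^{1/2}.$$
This is a norm with $r(Y^\Gamma)=r(Y)$ and $r(ZY)\le\|Z\|r(Y)$. For Hermitian $Y$, put
$$N(Y)=\max\{\|Y\|,\|Y^\Gamma\|,r(Y)\},\qquad \mu(Y)=\max\{\|\operatorname{Tr}_AY^2\|,\|\operatorname{Tr}_BY^2\|\}.$$
Both quantities are invariant under $\Gamma$, and $r(Y)^2\le\mu(Y)$. We call $Y$ *delocalized* when $\mu(Y)$ is small.

**Lemma 1.**

(a) For all $Y,Z$, one has $\|(Y^\dagger Z)^\Gamma\|\le r(Y)r(Z)$.

(b) Let $\Pi,\Pi'$ be orthogonal projectors with $\mu(\Pi),\mu(\Pi')\le\varepsilon$. If $\psi^{(j)}\in\operatorname{ran}\Pi$ and $\phi^{(i)}\in\operatorname{ran}\Pi'$ for $1\le i,j\le m$, then
$$\Big|\sum_{ij}\langle\phi^{(i)}_j,\psi^{(j)}_i\rangle\Big|\le\varepsilon\Big(\sum_i|\phi^{(i)}|^2\Big)^{1/2}\Big(\sum_j|\psi^{(j)}|^2\Big)^{1/2}.$$

### B. Gaussian mixtures of product states

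Let $a\in\mathbb C^m$ have independent standard complex Gaussian entries. By a *field* we mean a square-integrable function $\tau(a)$ whose values are Hermitian operators on $B$. Set
$$\mathcal E(\tau)=\mathbb E\big[|a\rangle\langle a|\otimes\tau(a)\big],\qquad \mathcal E_0(\tau)=\mathcal E(\tau)-I\otimes\mathbb E\tau .$$
If $\tau\ge0$ pointwise, then $\mathcal E(\tau)$ is separable.

The functions $h_{ij}=\bar a_ia_j-\delta_{ij}$ are centered and orthonormal. Hence, for Hermitian $Y$, the field $\widehat Y=\sum_{ij}h_{ij}Y_{ij}$ satisfies $\mathbb E\widehat Y=0$ and $\mathcal E(\widehat Y)=Y$. Linear inversions of this kind are a standard source of separability criteria [15,16]. We will need nonlinear fields to reach the boundary of the PPT set.

For $\xi\in A\otimes B$, let $\xi[a]=\sum_ia_i\xi_i$. Then
$$\langle\xi,\mathcal E(\tau)\eta\rangle=\mathbb E\langle\xi[\bar a],\tau\,\eta[\bar a]\rangle,\qquad \langle\xi,\mathcal E(\tau)^\Gamma\eta\rangle=\mathbb E\langle\xi[a],\tau\,\eta[a]\rangle. \tag{1}$$
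We measure fields by the seminorm
$$[\tau]=\max\{\|\mathbb E\tau\|,\ \|\mathcal E(\tau)\|,\ \|\mathcal E(\tau)^\Gamma\|,\ r(\mathcal E_0(\tau))\}.$$
Equivalently, $[\tau]=\sup|\mathbb E\langle\zeta,\tau\zeta'\rangle|$, taken over *test pairs* of $B$-valued functions of unit $L^2$ norm having one of the forms
$$(\zeta,\zeta')=(f',f),\quad(\xi[\bar a],\eta[\bar a]),\quad(\xi[a],\eta[a]),\quad\Big(\sum_{ij}h_{ij}f_{ij},\,f\Big). \tag{2}$$
In particular, $[\tau]\le\|\tau\|_\infty:=\sup_a\|\tau(a)\|$. Note that $\zeta'$ always has degree at most one.

Let $\mathcal H_p$ denote the vector-valued polynomials in $a,\bar a$ of degree at most $p$, with the $L^2$ norm $\|\cdot\|_2$.

**Lemma 2** (Bounded representatives).

(a) For Hermitian $Y$ and $\zeta\in\mathcal H_p$, one has $\|\widehat Y\zeta\|_2\le(2p+1)N(Y)\|\zeta\|_2$.

(b) For every field $\tau$ there is a field $\tau'$ with $\mathcal E(\tau')=\mathcal E(\tau)$ and $\|\tau'\|_\infty\le86[\tau]$.

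Part (b) is a dual form of a second-order noncommutative Khintchine inequality, of the type introduced by Haagerup and Pisier [17]. Our proof uses the truncation method of Haagerup and Musat [18].

### C. Absolutely PPT spectra

We need only two coarse consequences of Hildebrand's criterion, for which we claim no novelty. Purity bounds for APPT states are studied in detail in Refs. [10,11].

**Lemma 3.** Let $\rho$ be an APPT state in $d\otimes d$, $d\ge2$. Its $d(d-1)/2$ largest eigenvalues sum to at most $1/2$, and $X=I-d^2\rho$ satisfies $\operatorname{Tr}X^2\le288$.

Lemmas 1–3 are proved in Appendix A.

## III. Separability of two-qutrit APPT states in every Bell basis

Let $P_x=|\Omega_x\rangle\langle\Omega_x|$ be the projectors of an arbitrary two-qutrit Bell basis. We use the following result of Nathanson [19, proof of Proposition 1]. For any three orthogonal maximally entangled vectors $\Omega_x$ in $3\otimes3$, there is an orthonormal basis $\{|i\rangle\}$ of $A$ such that, for each $i$, the three vectors $v_{x,i}=\sqrt3\,(\langle i|\otimes I)\Omega_x$ are orthonormal.

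**Proposition 1.** The following operators are separable:

(a) $I+\sum_xu_xP_x$, when $|u_x|\le1$ and at most three $u_x$ are nonzero;

(b) $I+3P_x$ and $I+2P_x-P_y$, for $x\ne y$.

*Proof.* (a) In Nathanson's basis, $Y=\sum_xu_xP_x$ has blocks $Y_{ij}=\frac13\sum_xu_x|v_{x,i}\rangle\langle v_{x,j}|$ of norm at most $1/3$. Thus $I+Y$ is the sum of the positive product operators $|i\rangle\langle i|\otimes(I/3+Y_{ii})$ and the three operators
$$\begin{pmatrix}I/3&Y_{ij}\\Y_{ij}^\dagger&I/3\end{pmatrix}\quad\text{on }\operatorname{span}\{|i\rangle,|j\rangle\}\otimes B,\qquad i<j.$$
These are separable, as in Ref. [8]: write the contraction $3Y_{ij}$ as a mixture of unitaries and diagonalize each unitary.

(b) A traceless $3\times3$ unitary has eigenvalues proportional to $1,\omega,\omega^2$, where $\omega=e^{2\pi i/3}$. Up to local unitaries we may therefore take $P_x=R_0$ and $P_y=R_1$, where $R_k$ projects onto $\sum_j\omega^{kj}|jj\rangle$. Put $O=\sum_{i\ne j}|ij\rangle\langle ij|$, so that $I=O+R_0+R_1+R_2$.

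For $z\in\mathbb C^3$, average the rank-one operator of
$$\Big(\sum_je^{i\theta_j}\sqrt{z_j}\,|j\rangle\Big)\otimes\Big(\sum_je^{-i\theta_j}\sqrt{z_j}\,|j\rangle\Big)$$
over independent uniform phases. The result is the separable operator
$$\sum_{ij}z_i\bar z_j|ii\rangle\langle jj|+\sum_{i\ne j}|z_iz_j|\,|ij\rangle\langle ij|.$$
The choice $z=(1,1,1)$ gives $O+3R_0$. Averaging over $z_j=1-\omega^{2j+l}$, $l=0,1,2$, gives $O+3R_0+3R_2$. Finally,
$$I+3R_0=(O+3R_0)+\sum_j|jj\rangle\langle jj|,$$
$$I+2R_0-R_1=\tfrac23(O+3R_0)+\tfrac13(O+3R_0+3R_2).\qquad\square$$

**Theorem 1.** A two-qutrit state diagonal in any Bell basis is separable if its three largest eigenvalues sum to at most $1/2$. In particular, every such APPT state is separable.

*Proof.* Let $b>0$ be the fourth largest eigenvalue, and write $\rho=b(I+\sum_xu_xP_x)$. If $s$ is the sum of the three largest eigenvalues, then
$$u_x\ge-1,\qquad b\sum_x|u_x|=(s-3b)+(6b-1+s)\le3b.$$
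In each orthant, the polytope $\{u:u_x\ge-1,\ \sum_x|u_x|\le3\}$ is defined by integer coordinate bounds and one integer bound on a signed sum. Its vertices are therefore integral. Every integral point is covered by Proposition 1, except $2e_x$ and $2e_x+e_y$, which are mixtures of $0$, $3e_x$, and $3e_y$. Convexity proves the first claim, and Lemma 3 gives the second. $\square$

## IV. Separability of delocalized PPT states

Write an unnormalized PPT state as $\varrho=I-X$. We first represent $\varrho$ by a field that is almost positive. This does not suffice, because $\varrho$ or $\varrho^\Gamma$ may be singular, and then no error can be tolerated in certain directions. We therefore make the field respect both kernels exactly. Finally, we remove small nonzero eigenvalues by convexity. Lemmas 4–6 are proved in Appendix B.

### A. An almost positive field

**Lemma 4.** For every $M\ge1$ there are $L(M)$ and $\varepsilon_1(M)>0$ with the following property. If $I-X$ is PPT, $\|X\|,\|X^\Gamma\|\le M$, and $r(X)^2\le\varepsilon_1(M)$, then $I-X=\mathcal E(\tau)$ for a field with $-\frac18I\le\tau\le L(M)I$.

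### B. Imposing both kernels

Fix orthogonal projectors $\Pi_1,\Pi_2$ on $A\otimes B$, and let
$$\mu(\Pi_1),\mu(\Pi_2)\le\varepsilon,\qquad k=\operatorname{rank}\Pi_1+\operatorname{rank}\Pi_2,\qquad\kappa=\varepsilon\log(2+k). \tag{3}$$
Consider the real vector space
$$\mathcal F=\{Y=Y^\dagger:\ Y\Pi_1=0,\ Y^\Gamma\Pi_2=0\}.$$
Let $Q(a)$ be the orthogonal projector onto
$$\{\psi[\bar a]+\phi[a]:\ \psi\in\operatorname{ran}\Pi_1,\ \phi\in\operatorname{ran}\Pi_2\}\subseteq B,$$
and put $Q^\perp=I-Q$. By Eq. (1), $\mathcal E(Q^\perp\tau Q^\perp)\in\mathcal F$ for every field $\tau$. The next lemma is a quantitative converse.

**Lemma 5.** If $\kappa$ is below a universal constant, then $\|\mathbb EQ\|\le C\kappa^{1/2}$. Moreover, for every bounded field $\tau$ with $\mathcal E(\tau)\in\mathcal F$, there is a field $\tau'$ such that
$$\mathcal E(\tau)=\mathcal E\big(Q^\perp(\tau+\tau')Q^\perp\big),\qquad\|\tau'\|_\infty\le C\kappa^{1/4}\|\tau\|_\infty .$$

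**Proposition 2.** In the setting of Eq. (3), suppose that $\varrho=I-X\in\mathcal F$ satisfies
$$\varrho\ge\tfrac14(I-\Pi_1),\qquad\varrho^\Gamma\ge\tfrac14(I-\Pi_2),\qquad\|X\|,\|X^\Gamma\|\le M,$$
with $M\ge1$. If $\kappa$ and $r(X)$ are sufficiently small in terms of $M$ alone, then $\varrho$ is separable.

*Proof.* Put $F=\mathcal E(Q^\perp)\in\mathcal F$ and $\gamma=\|\mathbb EQ\|$. Equation (1) gives $0\le F,F^\Gamma\le I$. Hence $F\le I-\Pi_1$ and $F^\Gamma\le I-\Pi_2$, so $\varrho-F/4$ is PPT. The same is then true of
$$\varrho-\tfrac14F+\tfrac14I\otimes(\gamma I-\mathbb EQ)=\tfrac{3+\gamma}4(I-X'),\qquad X'=\frac{4X-\mathcal E_0(Q)}{3+\gamma}.$$

Both $\mathcal E_0(Q)$ and its partial transpose are differences of operators between $0$ and $I$. Bessel's inequality gives $r(\mathcal E_0(Q))\le\sqrt\gamma$. Thus $\|X'\|,\|X'^\Gamma\|\le2M$ and $r(X')\le2r(X)+\sqrt\gamma$, which is small by Lemma 5.

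Lemma 4 provides a field $\tau_0$ with $\mathcal E(\tau_0)=I-X'$ and $-\frac18I\le\tau_0\le L(2M)I$. The field
$$\tau=\tfrac{3+\gamma}4\tau_0-\tfrac14(\gamma I-\mathbb EQ)$$
satisfies $\mathcal E(\tau)=\varrho-F/4\in\mathcal F$, $\tau\ge-(\frac18+\frac\gamma4)I$, and $\|\tau\|_\infty\le L(2M)+1$. Lemma 5 now yields
$$\varrho=\mathcal E\big(Q^\perp(\tfrac14I+\tau+\tau')Q^\perp\big).$$
For small $\kappa$ we have $\gamma/4+\|\tau'\|_\infty\le1/8$, so this field is positive. $\square$

### C. Opening a spectral gap

The next lemma allows us to change the small eigenvalues of $\varrho$ and $\varrho^\Gamma$ independently.

**Lemma 6.** Let $\Pi_1,\Pi_2$ be orthogonal projectors with $\mu(\Pi_i)\le\varepsilon$, where $\varepsilon$ is below a universal constant. For Hermitian $D_i=\Pi_iD_i\Pi_i$, there is a Hermitian $H$, depending linearly on $(D_1,D_2)$, with $H\Pi_1=D_1$ and $H^\Gamma\Pi_2=D_2$. If $\|D_1\|,\|D_2\|\le1$, then
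$$\|H-D_1\|+\|H^\Gamma-D_2\|+r(H)\le C\sqrt\varepsilon .$$

**Theorem 2** (PPT criterion for delocalized states). For every $M\ge1$ there is $c(M)\in(0,1]$, independent of $m$ and $n$, with the following property. Let $X$ be Hermitian on $\mathbb C^m\otimes\mathbb C^n$, with
$$\|X\|,\|X^\Gamma\|\le M,\qquad\mu(X)\log(2+\operatorname{Tr}X^2)\le c(M).$$
Then $I-X$ is separable if and only if $I-X\ge0$ and $I-X^\Gamma\ge0$.

*Proof.* Only sufficiency needs proof. Let $\Pi_1$ and $\Pi_2$ be the spectral projectors of $\varrho=I-X$ and $\varrho^\Gamma$ for the interval $[0,1/2)$. Then $\Pi_1\le4X^2$ and $\Pi_2\le4(X^\Gamma)^2$. Equation (3) therefore holds with $\varepsilon=4\mu(X)$, $k\le8\operatorname{Tr}X^2$, and $\kappa\le16c(M)$.

Choose $t$ uniformly in $[0,1/2)$, and let $\Pi_1^t,\Pi_2^t$ be the corresponding spectral projectors for $[0,t]$. Set
$$D_1(t)=\tfrac12(\Pi_1-\Pi_1^t)-\varrho\,\Pi_1,\qquad D_2(t)=\tfrac12(\Pi_2-\Pi_2^t)-\varrho^\Gamma\Pi_2 .$$
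These operators have norm at most $1/2$. They have mean zero, because an eigenvalue $\lambda\in[0,1/2)$ exceeds $t$ with probability $2\lambda$. With $H(t)$ from Lemma 6, the finitely many operators $\varrho_t=\varrho+H(t)$ thus average to $\varrho$.

By construction, $\varrho_t\Pi_1=\frac12(\Pi_1-\Pi_1^t)$, so $\varrho_t$ commutes with $\Pi_1$. On the range of $I-\Pi_1$, it is bounded below by $\frac12-C\sqrt\varepsilon\ge\frac14$. Therefore
$$\varrho_t\Pi_1^t=0,\qquad\varrho_t\ge\tfrac14(I-\Pi_1^t),$$
and the same holds for $\varrho_t^\Gamma$ and $\Pi_2^t$.

The operator $X_t=X-H(t)$ satisfies $\|X_t\|,\|X_t^\Gamma\|\le M+1$ and $r(X_t)\le C\sqrt\varepsilon$. For small $c(M)$, Proposition 2 applies with the projectors $\Pi_i^t\le\Pi_i$. Every $\varrho_t$ is separable, and hence so is $\varrho$. $\square$

**Remark 1** (Near optimality). For a Bell-diagonal state, $X=I-d^2\rho$ has $\mu(X)=\operatorname{Tr}X^2/d$. Subject to the two norm bounds, PPT is therefore equivalent to separability when
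$$\operatorname{Tr}X^2\le c(M)\,d/(3\log d).$$
For comparison, the Gurvits–Barnum ball is $\operatorname{Tr}X^2\le d^2/(d^2-1)$.

The order $d/\log d$ is optimal up to the logarithm. Let $\rho_0$ be a PPT-entangled two-qutrit Bell-diagonal state [20]. For $d=3s$, take $X=(I-9\rho_0)\otimes\sum_{i=1}^s|ii\rangle\langle ii|$. Then $I-X$ is PPT and diagonal in a product of Bell bases. It is entangled, since a local projection returns $9\rho_0$. Yet $\|X\|,\|X^\Gamma\|\le8$ and $\operatorname{Tr}X^2\le24d$.

## V. Separability of APPT states in high dimension

Define
$$\varepsilon_0=c(17)/\log290,\qquad d_0=\lceil288/\varepsilon_0\rceil .$$

**Proposition 3.** An APPT state $\rho$ in $d\otimes d$ is separable whenever $\mu(I-d^2\rho)\le\varepsilon_0$.

*Proof.* By Lemma 3, $X=I-d^2\rho$ satisfies $\operatorname{Tr}(X^\Gamma)^2=\operatorname{Tr}X^2\le288<17^2$. Apply Theorem 2 with $M=17$. $\square$

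### A. Arbitrary Bell bases

**Theorem 3.** Let $\rho$ be an APPT state in $d\otimes d$ with an orthonormal eigenbasis whose squared Schmidt coefficients are all at most $1/d_0$. Then $\rho$ is separable. In particular, for $d\ge d_0$, every APPT state diagonal in any Bell basis is separable.

*Proof.* Write $X=I-d^2\rho=\sum_ix_i|\psi_i\rangle\langle\psi_i|$ in that eigenbasis. Both reduced states of every $\psi_i$ have norm at most $1/d_0$. Hence $\mu(X)\le\sum_ix_i^2/d_0\le\varepsilon_0$, and Proposition 3 applies. $\square$

### B. Absolute separability

Delocalization can also be forced by the spectrum alone. Below, volume means Lebesgue measure on the simplex of spectra.

**Theorem 4.** Suppose that the $d$ largest of the $d^2$ numbers $(d^2\lambda_i-1)^2$ sum to at most $\varepsilon_0$. Then the spectrum $\lambda$ is AS if and only if it is APPT. Moreover,
$$\frac{\operatorname{vol}(\mathrm{AS}_{d,d})}{\operatorname{vol}(\mathrm{APPT}_{d,d})}\ge1-d^2\,3^{-\sqrt{\varepsilon_0d}/68}\ \longrightarrow\ 1\qquad(d\to\infty).$$

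*Proof.* Let $\rho$ be any state with spectrum $\lambda$, and put $X=I-d^2\rho$. For a unit vector $f$,
$$\langle f,(\operatorname{Tr}_AX^2)f\rangle=\operatorname{Tr}\big[X^2(I\otimes|f\rangle\langle f|)\big]\le\varepsilon_0,$$
because $I\otimes|f\rangle\langle f|$ is a projector of rank $d$. The same bound holds for the other subsystem. If $\lambda$ is APPT, Proposition 3 therefore applies to the whole unitary orbit. The converse is immediate.

Now draw $\lambda$ uniformly from the convex, permutation-invariant set of unordered APPT spectra, and put $x_i=1-d^2\lambda_i$. Lemma 3 and symmetry give $\mathbb Ex_i^2\le288/d^2$, so $\mathbb P(|x_i|\le34/d)\ge3/4$.

Borell's lemma [21] states that, if a log-concave probability measure gives mass $\theta>1/2$ to a symmetric convex set $S$, then for $t\ge1$ the complement of $tS$ has mass at most $\theta\,((1-\theta)/\theta)^{(t+1)/2}$. Thus
$$\mathbb P(|x_i|>34t/d)\le3^{-t/2}\qquad(t\ge1).$$
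Take $t=\sqrt{\varepsilon_0d}/34$; if $t<1$, the claimed bound is trivial. With probability at least $1-d^23^{-t/2}$, all $x_i^2$ are at most $\varepsilon_0/d$, and the first part applies. $\square$

**Remark 2** (Exact thresholds). Let $P$ be a projector of rank $s(s-1)/2$ in $d\otimes d$, with $C\sqrt d\le s\le d$ for a sufficiently large universal $C$. For $t\ge0$,
$$I+tP\ \text{is absolutely separable}\iff t\le2/(s-1).$$
Indeed, by the description in Appendix A, the APPT condition is $t\sum x_ix_j\le1$ for every unit vector $x\ge0$ and every graph with $s(s-1)/2$ edges, the sum running over the edges. The adjacency spectral radius of such a graph is at most $s-1$, with equality for the complete graph [22]. This gives the APPT threshold. Up to that threshold, Theorem 2 applies to every unitary conjugate of $X=-tP$, since $\operatorname{Tr}X^2\le4$ and $\mu(X)\le dt^2$. For $s\le d/2$, the threshold states satisfy none of the criteria of Refs. [8–10].

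## VI. Conclusion

We have shown that the PPT test decides separability for bounded, delocalized perturbations of the identity, including those on the boundary of the PPT set. This excludes entangled APPT states from every Bell basis when $d\ge d_0$, and a direct argument does the same for $d=3$. It also shows that asymptotically almost every APPT spectrum in $d\otimes d$ is absolutely separable.

Any entangled APPT state in $d\otimes d$ must consequently be localized in two senses. Each of its eigenbases must contain a vector with a squared Schmidt coefficient above $1/d_0$, and some $d$ of its eigenvalues must contribute more than $\varepsilon_0$ to $\operatorname{Tr}(I-d^2\rho)^2$. Such states, and general Bell bases with $4\le d<d_0$, remain to be understood. We also do not know whether the logarithm in Theorem 2 is necessary.

## Appendix A: Proofs of Lemmas 1, 2, and 3

**Proof of Lemma 1.** (a) By the Cauchy–Schwarz inequality,
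$$|\langle\xi,(Y^\dagger Z)^\Gamma\eta\rangle|=\Big|\sum_{ijk}\langle Y_{ki}\xi_j,Z_{kj}\eta_i\rangle\Big|\le r(Y)|\xi|\;r(Z)|\eta|.$$

(b) Expand $\psi^{(j)}=\sum_sx_{js}e_s$ and $\phi^{(i)}=\sum_ty_{it}e'_t$ in orthonormal bases of the two ranges. The sum to be estimated equals
$$\sum_{s,t}\Big\langle\sum_j\bar x_{js}(e'_t)_j,\ \sum_i\bar y_{it}(e_s)_i\Big\rangle .$$
For $y\in\mathbb C^m$ we have $\sum_s|\sum_i\bar y_i(e_s)_i|^2=\langle y,(\operatorname{Tr}_B\Pi)y\rangle\le\varepsilon|y|^2$, and likewise for $\Pi'$. Cauchy–Schwarz over $(s,t)$ completes the proof. $\square$

**Proof of Lemma 2.** On Gaussian $L^2$, the operators $\alpha_i=\partial/\partial a_i$ and $\beta_i=\partial/\partial\bar a_i$ are independent bosonic annihilation operators. Integration by parts gives
$$a_i=\alpha_i^\dagger+\beta_i,\qquad\bar a_i=\beta_i^\dagger+\alpha_i .$$
The total number operator is at most $p$ on $\mathcal H_p$. Hence, for $\zeta\in\mathcal H_p$,
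$$\sum_i\big(\|\alpha_i\zeta\|_2^2+\|\beta_i\zeta\|_2^2\big)\le p\|\zeta\|_2^2,\qquad\sum_{ij}\|\alpha_i\beta_j\zeta\|_2^2\le\tfrac{p^2}4\|\zeta\|_2^2. \tag{A1}$$

(a) Normal ordering gives
$$h_{ij}=\alpha_i\beta_j+(\beta_i^\dagger\beta_j+\alpha_j^\dagger\alpha_i)+\beta_i^\dagger\alpha_j^\dagger,$$
which splits $\widehat Y$ into three parts. Since $\|\sum_{ij}Y_{ij}Y_{ij}^\dagger\|=r(Y)^2$, the first has norm at most $pr(Y)/2$ on $\mathcal H_p$. The third is the adjoint of the first and raises the degree by two, so its norm is at most $(p+2)r(Y)/2$. The middle part preserves $\mathcal H_p$ and has sesquilinear form
$$\sum_{ij}\mathbb E\big(\langle\beta_i\zeta',Y_{ij}\beta_j\zeta\rangle+\langle\alpha_j\zeta',Y_{ij}\alpha_i\zeta\rangle\big).$$
By Eq. (A1), its norm is at most $p\max\{\|Y\|,\|Y^\Gamma\|\}$. Adding the three bounds proves (a).

(b) We may assume $[\tau]>0$. Put $Y=\mathcal E_0(\tau)$, so that $N(Y)\le2[\tau]$. Let $g$ clip a real number to $[-L,L]$, with $L=42[\tau]$. Then
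$$\mathcal E(\tau)=\mathcal E\big(\mathbb E\tau+g(\widehat Y)\big)+\mathcal E(\tau_1),\qquad\tau_1=\widehat Y-g(\widehat Y).$$
The first field on the right is bounded by $43[\tau]$. Since $|x-g(x)|\le x^2/(4L)$, part (a) gives, for every unit $\zeta'\in\mathcal H_1$,
$$\|\tau_1\zeta'\|_2\le\frac{\|\widehat Y^2\zeta'\|_2}{4L}\le\frac{21N(Y)^2}{4L}\le\frac{[\tau]}2 .$$
By Eq. (2), $[\tau_1]\le[\tau]/2$. Repeat the construction with $\tau_1$ and sum the resulting geometric series. $\square$

**Proof of Lemma 3.** A pure state with Schmidt coefficients $x_i\ge0$, $|x|=1$, has a partial transpose with eigenvalues $x_i^2$ and $\pm x_ix_j$ for $i<j$. A spectrum is APPT exactly when, for every $x$, each of its pairings with these numbers has a nonnegative sum of products [5].

Order $\lambda$ decreasingly and put $K=d(d-1)/2$. Uniform $x$ gives $\sum_{j\le K}\lambda_j\le1/2$. Thus $b=\lambda_{K+1}$ satisfies $0<d^2b\le2$. Define the nonnegative, nonincreasing sequences
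$$p_j=\lambda_j/b-1\quad(j\le K),\qquad q_j=1-\lambda_{d^2+1-j}/b\quad(j\le K+d).$$
Pair the $K$ largest eigenvalues with the numbers $-x_ix_j$. Dropping nonnegative terms, we obtain, for $u=p$ or $u=q$,
$$\sum x_ix_j\,u_{\pi(i,j)}\le1,$$
for every assignment $\pi$ of distinct indices to some of the pairs $i<j$.

First use the pairs $(1,j)$, with $x_1=1/\sqrt2$. Optimizing the remaining coordinates gives $\sum_{j\le d-1}u_j^2\le4$.

Next let $s=\lfloor d/2\rfloor$ and use a complete bipartite graph with $s$ vertices on each side. Put $x_i=1/\sqrt{2s}$ on one side. Assign $u_{(l-1)s+1},\dots,u_{ls}$ to the edges at the $l$th vertex of the other side. Optimizing that side gives $s\sum_{l\le s}u_{ls}^2\le4$, and hence $\sum_{j=s}^{s^2}u_j^2\le4$.

Together these bounds give $\sum_{j\le s^2}u_j^2\le8$. By monotonicity, $|p|^2+|q|^2\le8d^2/s^2\le72$. Since the mean minimizes the sum of squared deviations,
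$$\operatorname{Tr}X^2\le d^4\sum_j(\lambda_j-b)^2\le72(d^2b)^2\le288.\qquad\square$$

## Appendix B: Proofs of Lemmas 4, 5, and 6

**Proof of Lemma 4.** Wick's formula gives
$$\mathbb E[a_k\bar a_lh_{ij}h_{uv}]=\delta_{ki}\delta_{ju}\delta_{vl}+\delta_{ku}\delta_{vi}\delta_{jl}+\delta_{kl}\delta_{iv}\delta_{ju}.$$
Consequently, every Hermitian $Z$ satisfies
$$\mathcal E\big((I-\widehat Z)^2\big)=I-2Z+Z^2+\big((Z^\Gamma)^2\big)^\Gamma+I\otimes\operatorname{Tr}_AZ^2. \tag{B1}$$

Let $\varepsilon=r(X)^2\le1$, $S=I-\sqrt{I-X}$, and $T=I-\sqrt{I-X^\Gamma}$. Since $|1-\sqrt{1-x}|\le|x|$ for $x\le1$, we have $\|S\|,\|T\|\le M$ and $r(S),r(T)\le\sqrt\varepsilon$. Choose
$$Z=\tfrac12\big(X+S^2+(T^2)^\Gamma\big).$$
The identities $X=2S-S^2$ and $X^\Gamma=2T-T^2$ give
$$Z=S+V,\qquad Z^\Gamma=T+V',\qquad V=\tfrac12(T^2)^\Gamma,\qquad V'=\tfrac12(S^2)^\Gamma .$$
Lemma 1(a) gives $\|V\|,\|V'\|\le\varepsilon/2$, while $r(V),r(V')\le M\sqrt\varepsilon/2$. Thus $N(Z)=O_M(1)$ and $r(Z)=O_M(\sqrt\varepsilon)$.

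Equation (B1) becomes
$$\mathcal E\big((I-\widehat Z)^2\big)=I-X+E_1+E_2^\Gamma+I\otimes\operatorname{Tr}_AZ^2,$$
where $E_1=Z^2-S^2=SV+VZ$ and $E_2=(Z^\Gamma)^2-T^2=TV'+V'Z^\Gamma$. We have
$$\|E_1\|\le(\|S\|+\|Z\|)\|V\|,\qquad\|E_1^\Gamma\|\le(r(S)+r(Z))\,r(V),$$
$$r(E_1)\le\|S\|r(V)+\|V\|r(Z).$$
The analogous bounds hold for $E_2$. Hence $E=E_1+E_2^\Gamma$ satisfies $N(E)=O_M(\sqrt\varepsilon)$.

For $\ell>0$, use functional calculus to define $\sigma=\min\{(I-\widehat Z)^2,\ell\}$ and $R=(I-\widehat Z)^2-\sigma$. The inequality $(x^2-\ell)_+\le x^4/(4\ell)$ and four applications of Lemma 2(a) give $[R]=O_M(1/\ell)$. Therefore
$$I-X=\mathcal E(\sigma)+\mathcal E\big(R-\widehat E-\operatorname{Tr}_AZ^2\big),$$
and the last field has seminorm $O_M(1/\ell+\sqrt\varepsilon)$. Choose $\ell$ large and $\varepsilon_1$ small in terms of $M$. Lemma 2(b) then replaces that field by one bounded by $1/8$. Since $0\le\sigma\le\ell I$, the claim follows with $L(M)=\ell+1$. $\square$

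**Proof of Lemma 5.** The case $k=0$ is trivial. Otherwise define
$$U(a):\operatorname{ran}\Pi_1\oplus\operatorname{ran}\Pi_2\to B,\qquad U(a)(\psi,\phi)=\psi[\bar a]+\phi[a].$$
Then $Q$ projects onto $\operatorname{ran}U$. Put $G=U^\dagger U$, and note that $\varepsilon\le2\kappa$.

*Step 1: $G$ is close to the identity.* Let $K_i(\psi,\phi)=\psi_i$ and $L_i(\psi,\phi)=\phi_i$. These operators satisfy
$$\sum_i(K_i^\dagger K_i+L_i^\dagger L_i)=I,\qquad\sum_i(K_iK_i^\dagger+L_iL_i^\dagger)=\operatorname{Tr}_A(\Pi_1+\Pi_2)\le2\varepsilon I.$$
As an operator on polynomials, $U=U_++U_-$, where
$$U_+=\sum_i(\beta_i^\dagger K_i+\alpha_i^\dagger L_i),\qquad U_-=\sum_i(\alpha_iK_i+\beta_iL_i).$$
By Eq. (A1), the norms of $U_-$ and $U_-^\dagger$ on $\mathcal H_p$ are at most $\sqrt{2\varepsilon p}$ and $\sqrt{2\varepsilon(p+1)}$.

Enumerate the pairs $(\beta_i,K_i)$ and $(\alpha_i,L_i)$ as $(b_u,J_u)$. By the commutation relations, $U_+^\dagger U_+-I$ has sesquilinear form
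$$\sum_{u,v}\mathbb E\langle J_ub_v\zeta',J_vb_u\zeta\rangle .$$
Split this into four sums according to whether $J_u$ and $J_v$ are of type $K$ or $L$. Pointwise, each sum has the form in Lemma 1(b). Together with Eq. (A1), this bounds the norm of $U_+^\dagger U_+-I$ on $\mathcal H_p$ by $4\varepsilon p$. When $\varepsilon(p+2)\le1$, the norms of $U_+$ and $U_+^\dagger$ on $\mathcal H_p$ are thus at most $\sqrt5$, and expanding $G$ gives
$$\|(G-I)\zeta\|_2\le C\sqrt{\varepsilon(p+2)}\,\|\zeta\|_2,\qquad\zeta\in\mathcal H_p. \tag{B2}$$

Take $p=\lceil\log(2+k)\rceil$, so that $p\varepsilon\le3\kappa$. Applying Eq. (B2) repeatedly to $k$ constant basis vectors yields $\mathbb E\operatorname{Tr}(G-I)^{2p}\le k(Cp\varepsilon)^p$. Since $k\le e^p$, Markov's inequality gives, for small $\kappa$,
$$\mathbb P\big(\|G-I\|>\tfrac12\big)\le(C\kappa)^p\le C\kappa. \tag{B3}$$

*Step 2: a polynomial approximation of $Q$.* We claim that
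$$\|Q\zeta-UU_+^\dagger\zeta\|_2\le C\kappa^{1/4}\|\zeta\|_2,\qquad\zeta\in\mathcal H_2. \tag{B4}$$
Put $\chi=\zeta-UU_+^\dagger\zeta\in\mathcal H_2$. The left side of Eq. (B4) is $\|Q\chi\|_2$. Step 1 gives $\|\chi\|_2\le C\|\zeta\|_2$ and
$$\|U^\dagger\chi\|_2=\|U_-^\dagger\zeta-(G-I)U_+^\dagger\zeta\|_2\le C\sqrt\varepsilon\,\|\zeta\|_2 .$$
Where $G\ge I/2$, we have $|Q\chi|^2\le2|U^\dagger\chi|^2$.

On the remaining event, we use Gaussian hypercontractivity: polynomials of degree at most two satisfy $\|\chi\|_{L^4}\le3\|\chi\|_2$ [23, Theorem 5.10]. The vector-valued version follows from the scalar one by Minkowski's inequality. By Cauchy–Schwarz and Eq. (B3), this event contributes at most $C\sqrt\kappa\,\|\zeta\|_2^2$ to $\|Q\chi\|_2^2$. This proves Eq. (B4).

For constant $\zeta$ we have $U_+^\dagger\zeta=0$. Hence $\|\mathbb EQ\|\le C\sqrt\kappa$.

*Step 3: compression causes a small error.* Let $\tau$ be bounded, with $Y=\mathcal E(\tau)\in\mathcal F$. We check that replacing both members of a test pair by their images under $I-UU_+^\dagger$ leaves $\mathbb E\langle\zeta,\tau\zeta'\rangle$ unchanged.

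Constant functions are unaffected. For linear functions,
$$UU_+^\dagger\xi[\bar a]=(\Pi_1\xi)[\bar a],\qquad UU_+^\dagger\xi[a]=(\Pi_2\xi)[a],$$
so the assertion follows from Eq. (1) and $Y\in\mathcal F$. For $\zeta=\sum_{ij}h_{ij}f_{ij}$, differentiation gives
$$UU_+^\dagger\zeta=\sum_ja_j\,\psi^{(j)}[\bar a]+\sum_i\bar a_i\,\phi^{(i)}[a],$$
where $\psi^{(j)}=\Pi_1\sum_i|i\rangle\otimes f_{ij}$ and $\phi^{(i)}=\Pi_2\sum_j|j\rangle\otimes f_{ij}$. Its pairing with $\tau f$ is
$$\sum_j\langle\psi^{(j)},Y(|j\rangle\otimes f)\rangle+\sum_i\langle\phi^{(i)},Y^\Gamma(|i\rangle\otimes f)\rangle=0 .$$
This covers all four forms in Eq. (2). Equation (B4) now implies
$$[\tau-Q^\perp\tau Q^\perp]\le C\kappa^{1/4}\|\tau\|_\infty .$$

*Step 4: iteration.* By Lemma 2(b),
$$\mathcal E(\tau)=\mathcal E(Q^\perp\tau Q^\perp)+\mathcal E(\tau_1),\qquad\|\tau_1\|_\infty\le\theta\|\tau\|_\infty,$$
where $\theta=C\kappa^{1/4}\le1/2$. The remainder $\mathcal E(\tau_1)$ again lies in $\mathcal F$, so the construction can be repeated. It produces fields with $\|\tau_j\|_\infty\le\theta^j\|\tau\|_\infty$. The field $\tau'=\sum_{j\ge1}\tau_j$ has the required properties. $\square$

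**Proof of Lemma 6.** On Hermitian operators, define the idempotent linear maps
$$\mathcal R_1Y=Y-(I-\Pi_1)Y(I-\Pi_1),\qquad(\mathcal R_2Y)^\Gamma=Y^\Gamma-(I-\Pi_2)Y^\Gamma(I-\Pi_2).$$
We first show that, for $\varepsilon\le1$,
$$N(\mathcal R_2\mathcal R_1Y),\ N(\mathcal R_1\mathcal R_2Y)\le16\sqrt\varepsilon\,N(Y). \tag{B5}$$
By symmetry it suffices to treat the first product, with $N(Y)=1$.

Write $Y_1=\mathcal R_1Y=\Pi_1W+W^\dagger\Pi_1$, where $W=Y(I-\Pi_1/2)$. Then $\|W\|\le1$ and $r(W)\le2$. Using Lemma 1(a),
$$\|Y_1\|\le2,\qquad r(Y_1)\le3,\qquad\|Y_1^\Gamma\|\le4\sqrt\varepsilon .$$
In particular, $N(Y_1)\le4$. Put $Y_2=\mathcal R_2Y_1$. The last estimate, applied to $Y_1^\Gamma$ and $\Pi_2$, gives $\|Y_2\|\le16\sqrt\varepsilon$. Also, $\|Y_2^\Gamma\|\le2\|Y_1^\Gamma\|\le8\sqrt\varepsilon$.

Since $Y_2^\Gamma=\Pi_2Y_1^\Gamma+(I-\Pi_2)Y_1^\Gamma\Pi_2$, we have
$$r(Y_2)\le r\big(\Pi_2(\Pi_1W)^\Gamma\big)+r(W^\dagger\Pi_1)+\|Y_1^\Gamma\|\,r(\Pi_2).$$
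The last two terms are at most $\sqrt\varepsilon$ and $4\varepsilon$. For the first, fix a unit vector $f$ and put $\psi^{(j)}=\Pi_1W(|j\rangle\otimes f)$. Then $\sum_j|\psi^{(j)}|^2\le4$ and
$$(\Pi_1W)^\Gamma(|i\rangle\otimes f)=\sum_j|j\rangle\otimes\psi^{(j)}_i .$$
Pairing with arbitrary $\phi^{(i)}\in\operatorname{ran}\Pi_2$ and applying Lemma 1(b) bounds the first term by $2\varepsilon$. This proves Eq. (B5).

For $16\sqrt\varepsilon\le1/2$, define
$$H_1=\sum_{j\ge0}(\mathcal R_1\mathcal R_2)^jD_1,\qquad H_2=\sum_{j\ge0}(\mathcal R_2\mathcal R_1)^jD_2^\Gamma,$$
$$H=H_1-\mathcal R_2H_1+H_2-\mathcal R_1H_2 .$$
Since $\mathcal R_iH_i=H_i$, we get $\mathcal R_1H=D_1$ and $\mathcal R_2H=D_2^\Gamma$. These imply $H\Pi_1=D_1$ and $H^\Gamma\Pi_2=D_2$.

If $\|D_i\|\le1$, then $r(D_i)\le\sqrt\varepsilon$, and Lemma 1(a) gives $\|D_i^\Gamma\|\le\varepsilon$. Equation (B5) gives $N(H-D_1-D_2^\Gamma)\le C\sqrt\varepsilon$. Combining these bounds proves the stated estimate. $\square$
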